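# The entropy allowed by a spectrum: a sharp relation for discrete pitch dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boon and Decroly found that musical scores have spectra close to red noise and phase portraits of dimension near two, but they found no analytical relation between local and global dynamics. We derive such a relation in the form of a sharp envelope. Let $h^*(s)$ be the largest entropy rate of an integer-valued interval sequence with spectral density $s$, and let $\sigma^2=\exp\int\log s$. (i) $h^*(s)$ is at most the entropy of the discrete Gaussian law of variance $\sigma^2$, with equality exactly for cyclotomic spectra. For $\sigma\ge1$ it lies within $3e^{-\pi^2\sigma^2}$ of $\frac12\log(2\pi e\sigma^2)$, whatever the shape of $s$. (ii) At small amplitude, $h^*(\varepsilon s)/(\varepsilon\log(1/\varepsilon))$ tends to a constant $c(s)$, which solves a packing problem for integer polynomials. (iii) Among pitch spectra $f^{-\nu}$ with $0<\nu<3$ and equal $\sigma$, red noise alone maximizes $h^*$. For $5/3<\nu\le2$, one explicit source maximizes both the dimension and, to leading order, the entropy. This gives the entropy as a function of the dimension.

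## I. Quantitative approach to discrete pitch

A written melody moves on a lattice. Its pitch changes by whole numbers of half-tones, and for most of the time it does not change at all. The usual tools of time series analysis were designed for continuous signals and take no account of this. For a continuous signal the spectrum fixes the largest possible entropy through one number, the linear prediction error. For a signal on a lattice one may ask how much of this law survives, and whether the lattice favours some spectra over others.

Both questions bear on the study of Boon and Decroly [1], who measured the spectrum, the dimension and the entropy of some eighty musical sequences. We answer them by determining the largest entropy compatible with a given spectrum, at large and at small amplitude, and then connecting the answer with the dimension. Section II reviews earlier work, Section III prepares the tools, and Section IV gives the results with their proofs. No data are analyzed.

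## II. Red noise, dimensionality and entropy bounds

Voss and Clarke [2] reported $1/f$ spectra in long recordings. Nettheim [3] obtained steeper spectra for single movements, and Boon and Decroly found $1.79\le\nu\le1.97$. Their plot of dimension against entropy suggested a trend but no formula, and Boon's later account [4] leaves this point open. Studies of larger corpora show several scaling regimes and a low-frequency plateau [5,6]. A theory should therefore allow spectra of arbitrary shape.

For colored noise with random phases, Osborne and Provenzale [7] found the dimension $2/(\nu-1)$. That exponent is theirs. What we add is its connection with maximal entropy on the lattice.

For real-valued processes the maximal differential entropy rate is $\frac12\log(2\pi e\sigma^2)$, by the theorems of Kolmogorov and Burg [8]. The closest result for integer-valued processes is due to Tamir [9]. Extending the Djačkov–Massey–Willems inequality, he proved

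$$h\le\tfrac12\int\log\left[2\pi e\left(s+\tfrac1{12}\right)\right],\tag{1}$$

together with a bound that uses finitely many covariances. Magland [10] approximates the entropy of quantized Gaussian processes starting from the same expression. These works do not determine the maximum. Indeed the right side of (1) stays above $0.17$ as the amplitude tends to zero.

Three ingredients below are borrowed. The discrete Gaussian maximizes entropy for a single integer variable, and Poisson summation estimates that entropy [11,12]. Integer time series can be built by random rounding that preserves a linear conditional mean [13]. Sums of rectangular pulses produce antipersistent power laws [14].

## III. Method and analysis

**(i) Sources.** Let $X(t)\in\mathbb Z$ be the pitch at time step $t$. The interval $Y_t=X(t)-X(t-1)$ vanishes while a note is held. A *source* is a stationary integer-valued process $Y$ of finite variance, not necessarily ergodic. Its entropy rate, in nats, is

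$$h(Y)=H(Y_0\mid Y_{-1},Y_{-2},\dots).$$

Write $z=e^{2\pi if}$, and let $\int$ denote integration over $0\le f<1$. The source has spectrum $s$ if $\mathbb E\,Y_0Y_k=\int z^ks$ for all $k$. The pitch spectrum is then $s/|1-z|^2$, so red noise corresponds to constant $s$.

Call $s$ *admissible* if it is even and nonnegative, and both $s$ and $\log s$ are integrable. We put

$$\sigma^2=\exp\int\log s,\qquad h^*(s)=\sup\{h(Y):Y\text{ is a source with spectrum }s\}.$$

Let $\mathcal P$ be the set of integer polynomials with $P(0)\ne0$, and write $\|P\|^2=\int|P|^2$. We call $s$ *cyclotomic* if $s=\sigma^2|C|^2$, where $C$ is a possibly empty product of cyclotomic polynomials.

We use four standard facts.

- **F1** (Kolmogorov–Szegő, Wold [15]). The best linear predictor $m_t$ of $Y_t$ from its past has mean square error $\sigma^2$. The error is zero if $\int\log s=-\infty$. For admissible $s$ we have $s=\sigma^2|B|^2$ with $B=\sum_{k\ge0}b_kz^k$, where the $b_k$ are real and square summable and $b_0=1$. Moreover $Y_t=\sum_kb_ke_{t-k}$, where $e_t=Y_t-m_t$.
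- **F2** (Gibbs). If $w(y)>0$ are weights depending on the past, then $h(Y)\le\mathbb E[-\log w(Y_0)]+\mathbb E\log\sum_yw(y)$. Equality holds only if the conditional law of $Y_0$ is proportional to $w$.
- **F3.** Block entropies of integer-valued processes with uniformly bounded second moments are continuous under weak convergence. Hence $h$ is upper semicontinuous on such families.
- **F4** (Jensen, Kronecker [16]). For $P\in\mathcal P$ we have $\int\log|P|\ge0$, with equality exactly when $\pm P$ is a product of cyclotomic polynomials.

**(ii) Theta functions.** Define

$$\theta_\beta(\alpha)=\sum_{k\in\mathbb Z}e^{-\beta(k-\alpha)^2},\qquad G_\alpha(v)=\inf_{\beta>0}\,[\beta v+\log\theta_\beta(\alpha)].$$

For $v>0$, $G_0(v)$ is the entropy of the centered discrete Gaussian law of variance $v$. It increases strictly from $G_0(0)=0$. With $q=e^{-\pi^2/\beta}$, Poisson summation and Jacobi's triple product give

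$$\sqrt{\beta/\pi}\;\theta_\beta(\alpha)=1+2\sum_{n\ge1}q^{n^2}\cos2\pi n\alpha=\prod_{n\ge1}(1-q^{2n})(1+2q^{2n-1}\cos2\pi\alpha+q^{4n-2}).$$

The product shows that

$$\theta_\beta(1/2)\le\theta_\beta(\alpha)\le\theta_\beta(0),\tag{2}$$

with equality on the right only for integer $\alpha$.

**Lemma 1.** For $v\ge1$, both $G_0(v)$ and $G_{1/2}(v)$ lie within $3e^{-\pi^2v}$ of $\frac12\log(2\pi ev)$.

*Proof.* Put $u=2\beta v$, so that $q=e^{-2\pi^2v/u}$. The function to be minimized, less $\frac12\log(2\pi ev)$, is the convex function

$$F_\alpha(u)=\tfrac12(u-1-\log u)+\log\Big(1+2\sum_{n\ge1}q^{n^2}\cos2\pi n\alpha\Big).$$

We have $F_0(1)\le3e^{-2\pi^2v}$. For $\alpha=1/2$ and $u\le2$, the alternating sum in parentheses lies in $[1-2q,1]$, so its logarithm lies in $[-3e^{-\pi^2v},0]$. Thus $F_{1/2}(2)>0\ge F_{1/2}(1)$. By convexity the infimum of $F_{1/2}$ is its infimum over $(0,2]$, which is at least $-3e^{-\pi^2v}$. Finally $G_{1/2}\le G_0$ by (2). ∎

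**(iii) Clusters of notes.** Put

$$v=\mathbb EY_0^2,\qquad L=\log(1/v),\qquad M=\lfloor1/v\rfloor,\qquad n_K=\mathbb P(Y_0\ne0,\ Y_{-1}=\dots=Y_{-K}=0).$$

The $n_K$ decrease with $K$. Since $Y$ is integer-valued, $n_K\le\mathbb P(Y_0\ne0)\le v$.

**Lemma 2.** If $v\le e^{-2}$, then

$$h(Y)\le\sum_{K=1}^M\frac{n_K}K+v\log L+4v.$$

*Proof.* Let $\Delta\in\{1,2,\dots,\infty\}$ be the distance from time $0$ back to the previous nonzero interval, and put

$$p=v+\mathbf 1\{\Delta\le M\}/(L\Delta).$$

Apply F2 with $w(0)=1$ and $w(y)=pe^{-y^2}$ for $y\ne0$. Since $\sum_yw(y)\le1+p$,

$$h(Y)\le\mathbb E[\mathbf 1\{Y_0\ne0\}\log(1/p)]+v+\mathbb Ep.$$

For each $j$ we have $\mathbb P(\Delta=j)\le v$, so $\mathbb Ep\le v+v(1+L)/L\le3v$. Also $\log(1/p)\le\log L+\log\min(\Delta,M+1)$. Finally,

$$\mathbb E[\mathbf 1\{Y_0\ne0\}\log\min(\Delta,M+1)]=\sum_{K\le M}n_K\log\frac{K+1}K\le\sum_{K\le M}\frac{n_K}K.\qquad∎$$

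For $P\in\mathcal P$, let $\rho_K(P)$ be the probability that the coefficients of $P$ appear in $Y$ starting at time $0$, preceded and followed by $K$ zeros. Let $\mathcal P_K$ consist of those $P$ with no $K$ consecutive zero coefficients between the first and the last. An occurrence of this kind with $P\in\mathcal P_K$ is called a *$K$-cluster*.

**Lemma 3.** We have $\sum_{P\in\mathcal P_K}\rho_K(P)=n_K$. For every complex polynomial $Q$ of degree at most $K$,

$$\sum_{P\in\mathcal P_K}\rho_K(P)\,\|QP\|^2\le\int|Q|^2s.\tag{3}$$

*Proof.* By Poincaré recurrence, a run of $K$ zeros is almost surely followed by another one. So each site counted by $n_K$ starts a unique finite cluster, which gives the identity.

Suppose a cluster $P$ occupies $[i,j]$. On $[i,j+K]$ the filtered sequence $Q*Y$ consists of the coefficients of $QP$. These extended intervals are disjoint for distinct clusters. Summing over the clusters whose extended interval contains $0$ shows that the left side of (3) is at most $\mathbb E|(Q*Y)_0|^2=\int|Q|^2s$. ∎

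**(iv) Power laws and pulses.** Consider the pitch spectrum $A|2\sin\pi f|^{-\nu}$ with $\nu<3$. Its interval spectrum is

$$s=A|1-z|^a,\qquad a=2-\nu.$$

Here $\sigma^2=A$ and $v=A\kappa(a)$, where $\kappa(a)=\Gamma(1+a)/\Gamma(1+a/2)^2$. The Fourier coefficients $\gamma_k$ of $|1-z|^a$ obey $\gamma_0=\kappa(a)$ and $\gamma_{k+1}=\gamma_k(k-a/2)/(k+1+a/2)$ [17].

For $0<a\le2$, define a random length $\ell\ge1$ by

$$u_k=\mathbb P(\ell\ge k)=\prod_{j=1}^{k-1}\frac{j-a/2}{j+a/2},\qquad\mathbb P(\ell=k)=\chi_ku_k,\qquad\chi_k=\frac a{k+a/2}\le\frac2k.$$

The recurrence gives $\gamma_k=-\frac12\kappa(a)\mathbb P(\ell=k)$ for $k\ge1$. Therefore

$$|1-z|^a=\tfrac12\kappa(a)\sum_{k\ge1}\mathbb P(\ell=k)\,|1-z^k|^2.\tag{4}$$

The *pulse source* starts a Poisson number of pulses, with mean $v/2$, at each time $t$. Each pulse has an independent length $\ell$ and a fair random sign. It adds $\pm1$ to $Y_t$ and $\mp1$ to $Y_{t+\ell}$. By (4) this source has spectrum $A|1-z|^a$. For $a=0$ we put $u_k=1$ and use independent steps $\pm1$ arriving at Poisson rate $v$.

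In both cases $X(t)-X(0)$ is a difference of two independent Poisson variables with equal means. Counting the pulses with exactly one end in $(0,t]$ gives its variance:

$$V(t)=v\sum_{k=1}^tu_k.\tag{5}$$

Every source with the same spectrum has the same $V$.

For $0\le a\le1$, taking logarithms in the product gives $u_k=k^{-a}(1+O(a))$ uniformly in $k$. For $1\le a\le2$ we have $u_k\le1/(2k-1)$. Comparison with an integral now yields, uniformly in $0\le a\le2$,

$$\sum_{k=1}^M\frac{u_k}k=\frac{1-v^a}a+O(1).\tag{6}$$

The fraction is read as $L$ when $a=0$.

## IV. Results and comments

We begin with the bound that holds at every amplitude.

**Theorem 1.** Let $s$ be admissible.

(a) Sources with spectrum $s$ exist, and $h^*(s)\le G_0(\sigma^2)$. Equality holds if and only if $s$ is cyclotomic.

(b) If $\sigma^2>1/4$, then $h^*(s)\ge G_{1/2}(\sigma^2)$. In particular, for $\sigma\ge1$,

$$\left|h^*(s)-\tfrac12\log(2\pi e\sigma^2)\right|\le3e^{-\pi^2\sigma^2}.\tag{7}$$

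*Proof.* *Upper bound.* Use F2 with $w(y)=e^{-\beta(y-m_0)^2}$, where $m_0$ is the linear predictor. By F1 and (2),

$$h(Y)\le\beta\sigma^2+\mathbb E\log\theta_\beta(m_0)\le\beta\sigma^2+\log\theta_\beta(0).\tag{8}$$

Optimizing over $\beta$ gives $h(Y)\le G_0(\sigma^2)$. The argument also applies when the prediction error is zero.

*Construction for $\sigma^2>1/4$.* The lower boundary of the convex hull of the points $(k,k^2)$, $k\in\mathbb Z$, lies at most $1/4$ above the parabola. So $(m,m^2+\sigma^2)$ is interior to this hull for every real $m$.

For a regular exponential family, the mean-value map is a diffeomorphism onto the interior of the convex hull of the support [18]. Hence there is a unique law $\pi_m(k)=e^{-\beta(k-\alpha)^2}/\theta_\beta(\alpha)$ with mean $m$ and variance $\sigma^2$, and its parameters depend continuously on $m$. Since $\pi_{m+1}$ is a translate of $\pi_m$, the fourth central moments are bounded uniformly in $m$. By (2),

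$$H(\pi_m)=\beta\left[\sigma^2+(m-\alpha)^2\right]+\log\theta_\beta(\alpha)\ge G_{1/2}(\sigma^2).\tag{9}$$

Take the $b_k$ from F1 and put $Y_t=0$ for $t<0$. For $t\ge0$, set

$$m_t=\sum_{k=1}^tb_ke_{t-k},$$

draw $Y_t$ from $\pi_{m_t}$ given the past, and put $e_t=Y_t-m_t$. The $e_t$ are martingale differences of variance $\sigma^2$. Thus for $k\ge0$,

$$\mathbb E\,Y_tY_{t+k}=\sigma^2\sum_{j=0}^tb_jb_{j+k}\longrightarrow\int z^ks\qquad(t\to\infty).$$

Burkholder's inequality gives $\mathbb EY_t^4\le C(\sum_jb_j^2)^2\sup_j\mathbb Ee_j^4$, which is bounded in $t$.

Shift the process by an independent time, uniform on $\{0,\dots,N-1\}$, and take a weak limit point as $N\to\infty$. The limit is stationary and integer-valued. By uniform integrability it has spectrum $s$.

Before the limit, the entropy of the present symbol, given the shift and the whole past, is at least $G_{1/2}(\sigma^2)$ by (9). The same is then true given only the $n$ preceding symbols. This passes to the limit by F3, and letting $n\to\infty$ gives (b). Lemma 1 gives (7).

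*Existence in general.* Choose $0<p<1$ with $\sigma^2/p>1/4$. Use a source with spectrum $s/p$ with probability $p$, and the zero sequence otherwise.

*Equality.* If $s=\sigma^2|C|^2$, let $Y=C*e$, where the $e_t$ are independent discrete Gaussians of variance $\sigma^2$. Since $C(0)=\pm1$, we have $h(Y)\ge H(Y_0\mid e_{-1},e_{-2},\dots)=G_0(\sigma^2)$.

Conversely, suppose $h^*(s)=G_0(\sigma^2)$, and let $Y$ be a weak limit point of a maximizing sequence. By F3, $h(Y)\ge G_0(\sigma^2)$. Fatou's lemma gives $\mathbb E|(Q*Y)_0|^2\le\int|Q|^2s$ for all polynomials $Q$. So $Y$ has a spectral density $\tilde s\le s$. The upper bound and the strict monotonicity of $G_0$ force $\int\log\tilde s=\int\log s$, and hence $\tilde s=s$.

Both inequalities in (8) are now equalities at the optimal $\beta$. Thus $m_0$ is almost surely an integer, and $e_0$ is a centered discrete Gaussian independent of the past. The innovations are therefore independent.

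The variable $Y_0-b_ke_{-k}$ is independent of $e_{-k}$, which takes both values $0$ and $1$ with positive probability. As $Y_0$ is an integer, so is $b_k$. Square summability makes $B$ a polynomial. Since $\int\log|B|=0$, F4 shows that $s$ is cyclotomic. ∎

At large amplitude the shape of the spectrum thus enters essentially only through $\sigma$. At small amplitude a different invariant takes over:

$$c(s)=\sup\Big\{\sum_{P\in\mathcal P}r_P:\ r_P\ge0,\ \ \sum_{P\in\mathcal P}r_P|P|^2\le s\ \text{ a.e.}\Big\}.\tag{10}$$

It is the largest total rate at which integer motifs can be packed under the spectrum.

**Theorem 2.** For every admissible $s$,

$$\lim_{\varepsilon\to0}\frac{h^*(\varepsilon s)}{\varepsilon\log(1/\varepsilon)}=c(s).$$

The supremum in (10) is attained. Moreover $c(s)\le\sigma^2$, with equality if and only if $s$ is cyclotomic.

*Proof.* For any packing, Jensen's inequality and F4 give $\int|P|^2\sigma^2/s\ge\exp\int\log|P|^2\ge1$. Hence

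$$\sum_Pr_P\le\sum_Pr_P\int|P|^2\frac{\sigma^2}s\le\sigma^2.\tag{11}$$

*Lower bound.* Fix a packing with finitely many terms, and fix $0<\delta<1$. At each time, start an independent Poisson number of copies of each motif $P$, with mean $(1-\delta)\varepsilon r_P$ and fair random signs. Their sum $W$ has spectrum $(1-\delta)\varepsilon\sum_Pr_P|P|^2$.

The remainder of $\varepsilon s$ is at least $\delta\varepsilon s$, so it is admissible. By Theorem 1 it is the spectrum of some source $U$, which we take independent of $W$. Then $Y=W+U$ has spectrum exactly $\varepsilon s$.

Condition on $U$ and on all motifs started before time $0$. What remains random in $Y_0$ is the sum of the first coefficients of the new motifs. This sum is nonzero with a probability between $\rho e^{-\rho}$ and $\rho$, where $\rho=(1-\delta)\varepsilon\sum_Pr_P$. Hence $h(Y)\ge\rho e^{-\rho}\log(1/\rho)$ for small $\varepsilon$. Optimizing over $\delta$ and the packing shows that the lower limit is at least $c(s)$.

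*Upper bound.* Let $\eta$ be the upper limit. Choose sources with spectra $\varepsilon s$, along a sequence $\varepsilon\to0$, whose normalized entropies tend to $\eta$. Put $\gamma=\int s$, so that $v=\varepsilon\gamma$.

The numbers $n_K/\varepsilon$ and $\rho_K(P)/\varepsilon$ lie in $[0,\gamma]$. Along a diagonal subsequence they converge, for all $K$ and $P$, to limits $\bar n_K$ and $r_K(P)$. These decrease as $K\to\infty$, to limits $\bar n$ and $r_P$.

For fixed $K$, Lemma 2 gives

$$h\le v(1+\log K)+n_K(1+L)+v\log L+4v.$$

So $\eta\le\bar n_K$ for every $K$, and therefore $\eta\le\bar n$.

Next, (3) gives $\sum_{P\in\mathcal F}r_P\int|Q|^2|P|^2\le\int|Q|^2s$ for every finite $\mathcal F\subset\mathcal P$ and every $Q$. Take for $|Q|^2$ the translates of the Fejér kernels. All Fejér means of $s-\sum_{\mathcal F}r_P|P|^2$ are then nonnegative, so this function is nonnegative almost everywhere. Thus $(r_P)$ is a packing.

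It remains to check that no rate is lost in the limit. Fix $J\le K$ and $\Lambda>0$, and sort the $K$-clusters into three classes.

- Those with $\|P\|^2>\Lambda$ have total rate at most $v/\Lambda$, by (3) with $Q=1$.
- Those with $P\notin\mathcal P_J$ each contain a nonzero site preceded by $J$ zeros but not by $K$ zeros. Their total rate is at most $n_J-n_K$.
- The others belong to the finite set $\mathcal F=\{P\in\mathcal P_J:\|P\|^2\le\Lambda\}$.

Therefore

$$\bar n_K\le\gamma/\Lambda+\bar n_J-\bar n_K+\sum_{P\in\mathcal F}r_K(P).$$

Let $K\to\infty$, and then $J,\Lambda\to\infty$. We obtain $\eta\le\bar n\le\sum_Pr_P\le c(s)$. Together with the lower bound, this proves the limit and shows that $(r_P)$ is optimal.

*Equality.* If $c(s)=\sigma^2$, then (11) is an equality for the optimal packing. For some $P$, equality in Jensen's inequality makes $|P|^2/s$ constant, and $\int\log|P|=0$. So $s$ is cyclotomic by F4. The converse follows from the packing with one term. ∎

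We now specialize to the spectra considered in [1].

**Theorem 3.** Let $h^*_\nu(A)$ be the maximal entropy for the pitch spectrum $A|2\sin\pi f|^{-\nu}$.

(a) For every $A>0$, and every $\nu\ne2$ in $(0,3)$,

$$h^*_\nu(A)<h^*_2(A)=G_0(A).$$

(b) As $A\to0$,

$$\frac{h^*_\nu(A)}{h^*_2(A)}\longrightarrow\begin{cases}\frac12\kappa(2-\nu),&0\le\nu<2,\\[2pt] \frac12\kappa(4-\nu),&2\le\nu<3.\end{cases}$$

(c) Let $a=2-\nu$ and $v=A\kappa(a)$. Uniformly for $0\le\nu\le2$ and $v\le e^{-2}$,

$$h^*_\nu(A)=\frac v2\left[\log\frac1v+\frac{1-v^a}a\right]+O\!\left(v\log\log\frac1v\right).\tag{12}$$

The entropy of the pulse source satisfies the same formula.

*Proof.* (a) The spectrum $|1-z|^a$ is cyclotomic exactly when $a$ is a nonnegative even integer. Apply Theorem 1.

(b) Let $0<a\le2$. Any $P$ that occurs in a packing under $|1-z|^a$ vanishes at $z=1$, so $\|P\|^2\ge2$. Integration gives $c(|1-z|^a)\le\kappa(a)/2$, and (4) attains this value.

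Now let $-1<a\le0$. Multiplying each motif by $1-z$ shows that $c(|1-z|^a)\le c(|1-z|^{a+2})$. Equality follows on dividing (4), written for $a+2$, by $|1-z|^2$. Since $c(1)=1$, Theorem 2 gives (b).

(c) *Upper bound.* Let $Q=1+z+\dots+z^{K-1}$. For every $P\in\mathcal P$,

$$\|P\|^2+\|QP\|^2/K\ge2.$$

This is an equality for $P=\pm1$, and in all other cases $\|P\|^2\ge2$. Applying (3) to $1$ and to $Q$ therefore gives

$$2n_K\le v+V(K)/K.$$

Insert this in Lemma 2. Using (5) and $\sum_{K\ge k}K^{-2}\le k^{-1}+k^{-2}$, we get

$$h\le\frac v2\Big[L+\sum_{k\le M}\frac{u_k}k\Big]+O(v\log L).$$

By (6) this is the required upper bound.

*Lower bound.* For $a=0$ the steps are independent, and $h\ge ve^{-v}L=vL-O(v)$.

For $a>0$, let $\mathcal G$ record the starts and signs of all pulses begun before time $0$, and all ends that occurred before time $0$. This determines the past of $Y$. Given $\mathcal G$, an open pulse of age $k$ ends at time $0$ with probability $\chi_k$. Hence

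$$\mathbb P(Y_0\ne0\mid\mathcal G)\le p:=\frac v2+\sum_{\text{open pulses}}\chi_{\text{age}}.$$

Let $E$ be the event that exactly one pulse starts or ends at time $0$. It has probability $ve^{-v}$ and implies $Y_0\ne0$. Thus

$$h\ge H(Y_0\mid\mathcal G)\ge\mathbb E[\mathbf 1_E\log(1/p)].$$

The pulses that pass over time $0$ are independent of those that start or end there. Their contribution to $p$ has mean $\frac v2\sum_ku_{k+1}\chi_k\le v/2$.

Given $E$, the single event is a start with probability $1/2$, and then the conditional mean of $p$ is at most $v$. Otherwise it is the end of a pulse whose length is distributed as $\ell$. Given that length, the conditional mean of $p$ is at most $v+2/\ell$. Jensen's inequality gives

$$h\ge\frac v2e^{-v}\left[L+\mathbb E\log\min(\ell,M)-\log3\right].$$

Finally,

$$\mathbb E\log\min(\ell,M)=\sum_{k=2}^Mu_k\log\frac k{k-1}\ge\sum_{k\le M}\frac{u_k}k-1,$$

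and (6) completes the proof. ∎

The last result concerns the phase portrait of a piece in three parts. Let $\mathcal N(\lambda)$ be the number of grid cubes of side $\lambda$ visited by the three pitches during $T$ time steps.

**Theorem 4.** Fix $5/3<\nu\le2$ and $A>0$, and put $D=2/(\nu-1)$. Let $\lambda$ be sufficiently large and let $T\ge\lambda^D$. The constants below do not depend on $\lambda$ or $T$.

(a) Take any three parts, each with pitch spectrum $A|2\sin\pi f|^{-\nu}$, and any $0<\delta<1$. Then a family of at most $C_\delta T\lambda^{-D}$ cubes, depending on the piece, contains on average a fraction at least $1-\delta$ of the points of the portrait.

(b) For three independent pulse sources,

$$C^{-1}T\lambda^{-D}\le\mathbb E\,\mathcal N(\lambda)\le CT\lambda^{-D}(\log\lambda)^D.$$

The lower bound also holds for the least number of cubes containing half of the points.

*Proof.* By (5), $V(t)$ is comparable to $t^{2/D}$.

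(a) Cut time into blocks of the largest length $b$ such that $V(b)\le\delta\lambda^2/3$. Then $b$ is comparable to $\lambda^D$. By Chebyshev's inequality, each point lies within $\lambda$ of the first point of its block, in all three coordinates, with probability at least $1-\delta$. Such points occupy at most 27 cubes per block.

(b) For the upper bound, choose the largest $b$ with $V(b)\le(\lambda/\log\lambda)^2$. Bernstein's inequality for a difference of Poisson variables gives, for $t\le b$,

$$\mathbb P(|X(t)-X(0)|>\lambda)\le2\exp\Big(-\frac{\lambda^2}{2V(b)+2\lambda/3}\Big)\le2e^{-(\log\lambda)^2/4}.$$

Allow 27 cubes per block and one for each exceptional point. This gives $\mathbb E\,\mathcal N\le27\lceil T/b\rceil+6Te^{-(\log\lambda)^2/4}$, which is of the stated order.

For the lower bound, Fourier inversion gives

$$\mathbb P(X(t)-X(0)=j)\le\int e^{-V(t)(1-\cos2\pi f)}\le CV(t)^{-1/2}.$$

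Two points at lag $t$ therefore share a cube with probability at most $\min(1,C\lambda^3t^{-3/D})$. Let $\Pi$ count the ordered pairs of times whose points share a cube. Since $D<3$, summation gives $\mathbb E\Pi\le CT\lambda^D$. By Cauchy–Schwarz, any family of cubes containing half of the points has at least $T^2/(4\Pi)$ members. Jensen's inequality finishes the proof. ∎

The pulse source thus attains the largest dimension that the spectrum allows for the bulk of the portrait. At small $v$ it also attains the largest entropy to leading order. Substituting $a=1-2/D$ in (12), we obtain for $2\le D<3$

$$h=\frac v2\left[\log\frac1v+\frac{1-v^{\,1-2/D}}{1-2/D}\right]+O\!\left(v\log\log\frac1v\right).\tag{13}$$

This is an analytical relation between the local and the global dynamics of the extremal sources. Three comments follow.

**(i) Comparison with the earlier bound.** By Jensen's inequality, the right side of (1) is at least $\frac12\log[2\pi e(\sigma^2+1/12)]$. This is at least $G_0(\sigma^2)$, by the Djačkov–Massey–Willems inequality. So Theorem 1 implies (1). At $\sigma=1$ the bound (1) exceeds the true maximum by about $0.04$ or more, whereas (7) locates the maximum within $2\times10^{-4}$ for every spectrum. At small amplitude (1) does not even tend to zero, while Theorem 2 gives the exact leading term.

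**(ii) Red noise.** For continuous signals, all power laws with the same $\sigma$ allow the same entropy. The lattice removes this degeneracy in favour of $\nu=2$, apart from the white-noise endpoint $\nu=0$. The preference is exponentially weak when $\sigma$ is large, and of leading order when pitch changes are rare. In the latter limit $1/f$ noise allows a fraction $2/\pi$ of the entropy of red noise. The fraction tends to $1/2$ as $\nu$ rises to $2$, and equals $1$ at $\nu=2$. Formula (12) resolves this jump, which takes place over a range of $2-\nu$ of order $1/\log(1/v)$. The exponents measured in [1] correspond in Theorem 4 to $2.06\le D\le2.54$.

**(iii) Scope.** These results describe an envelope, and an individual piece may lie far below it. They do not assert that composers maximize entropy. The entropy used here is the Shannon rate per time step, and not the tonality-weighted index $H_1'$ of [1], so (13) is not a fit to the data of that paper. We impose no bound on the pitch range, and Theorems 3 and 4 assume a power law at all frequencies. At intermediate amplitudes the exact value of $h^*(s)$ for a non-cyclotomic spectrum remains open.
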